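# Search reach for heavy neutral leptons beyond the kinematic limit of a muon collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterile neutrinos that are too heavy to be produced at a muon collider still deplete its sample of longitudinal $W$ pairs. We construct event weights from the $W$ decay angles that isolate this effect, and we derive their sensitivity analytically. For 10 TeV and 10 ab$^{-1}$, at leading order and with an ideal detector, the expected 95% CL limit on $|V_{\mu N}|^2$ is $6.1\times10^{-6}$ at $m_N=10$ TeV and tends to $4.0\times10^{-6}$ at large mass. This is almost eight times stronger than the recent projection from the total $W$-pair rate. With assumed tagging efficiencies and resummed electroweak double logarithms, the large-mass limit is $5.7\times10^{-6}$. We also show that, at leading order, no measurement of these $W$ pairs can reach below $1.7\times10^{-6}$.

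## Introduction

Heavy neutral leptons appear in many explanations of neutrino masses. If lepton number is approximately conserved, their mixing with the Standard Model (SM) neutrinos can be observable even for masses of many TeV. Mękała, Reuter and Żarnecki [1] showed that $\mu^+\mu^-\to N\nu\to qq\ell\nu$ gives a muon collider the best direct reach for such states. Refs. [2,3] found sensitivities to the squared mixing down to $\mathcal O(10^{-6})$ and $\mathcal O(10^{-7})$. Ref. [1] also followed this channel above the collision energy, where $N$ is off shell and the rate is quartic in the mixing.

In that region, $\mu^+\mu^-\to W^+W^-$ offers an effect that is only quadratic in the mixing. Gabrielli et al. [4] used its total rate to project $|V_{\mu N}|^2<3.1\times10^{-5}$ at 10 TeV and $2.2\times10^{-4}$ at 3 TeV, for $m_N\gg\sqrt s$. Chachava and Godunov [5] kept the mass dependence and studied the production-angle distribution. For $m_N\to\infty$, the effect is a contact term of the kind analyzed for universal new physics in Refs. [6,7]. From those works we take two ideas: the interference of longitudinal and transverse amplitudes (see also [8]), and the radiation-induced $Wh$ channel. Our weights are a polynomial version of optimal observables [9].

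In this letter, we build a heavy-neutrino search from these tools, valid for all $m_N\ge\sqrt s$. We show that it goes beyond the best possible version of the off-shell search of Ref. [1], and beyond any analysis of the $W$ production angle alone. We consider unpolarized beams at 3 and 10 TeV, with 1 and 10 ab$^{-1}$. All numbers follow from the formulas below, and no events were simulated.

## Model setup and calculation framework

We add any number of gauge-singlet fermions $N_k$, Dirac or Majorana, with masses $m_k\ge m_N\ge\sqrt s$. The charged current of the muon is

$$
\mathcal L=-\frac{g}{\sqrt2}W^+_\alpha\Big(\sum_iU^*_{\mu i}\bar\nu_i+\sum_kV^*_{\mu k}\bar N_k\Big)\gamma^\alpha P_L\mu+\text{h.c.}\tag{1}
$$

We write $V^2=\sum_k|V_{\mu k}|^2$, so that unitarity gives $\sum_i|U_{\mu i}|^2=1-V^2$. For the equal-coupling benchmark of Ref. [1], $V^2$ is the parameter called $V_{lN}^2$ there.

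Our inputs are $m_W=80.4$ GeV, $m_Z=91.19$ GeV and $v=246.2$ GeV. With $c=\cos\theta$, where $\theta$ is the angle between $\mu^-$ and $W^-$, we define

$$
G=\frac{m_Z^2}{v^2},\qquad a=\frac{2m_W^2}{m_Z^2}=1.555,\qquad \rho=2-a=0.445,\qquad r=\frac{1+c}{1-c}.
$$

We drop corrections of relative order $m_Z^2/|t|$, where $t=-s(1-c)/2$.

*Production.* Massless neutrino exchange has the amplitude

$$
\mathcal M_\nu=-\frac{g^2}{2t}\,\bar v\,(\gamma\cdot\epsilon^*_{W^+})(\gamma\cdot q)(\gamma\cdot\epsilon^*_{W^-})P_Lu,\qquad q=p_{\mu^-}-p_{W^-}.\tag{2}
$$

Summing over the mass eigenstates multiplies it by [5]

$$
1-V^2+\sum_k\frac{|V_{\mu k}|^2\,t}{t-m_k^2}=1-\sum_k|V_{\mu k}|^2F_k,\qquad F_k=\frac{m_k^2}{m_k^2-t}.\tag{3}
$$

Take the $W^-$ along $\hat z$ and the $\mu^-$ along $(\sin\theta,0,c)$. The two-component beam spinors then give $\chi_+^\dagger\vec\sigma\chi_-=(c,-i,-\sin\theta)$.

The only unsuppressed transverse amplitudes have both $\epsilon^*$ equal to $e_\pm=(1,\pm i,0)/\sqrt2$, and they receive no $s$-channel contribution [10]. For a null vector $e$ we have $(\vec\sigma\cdot e)(\vec\sigma\cdot\vec q)(\vec\sigma\cdot e)=2(e\cdot\vec q)\,\vec\sigma\cdot e$. With $g^2/2=aG$, Eq. (2) becomes

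$$
\mathcal M(e_+,e_+)=-a\,r\,G\sin\theta,\qquad \mathcal M(e_-,e_-)=a\,G\sin\theta.\tag{4}
$$

For longitudinal bosons, $\epsilon\simeq p/m_W$ gives $\mathcal M_\nu=s\sin\theta/v^2$. In the SM, photon and $Z$ exchange cancel this term and leave $+G\sin\theta$ [10]. The correction in Eq. (3) is not cancelled, so

$$
\mathcal M_{00}=G\sin\theta\,(1-\Delta),\qquad \Delta=\frac{s}{m_Z^2}\sum_k|V_{\mu k}|^2F_k .\tag{5}
$$

Right-handed muons produce only longitudinal pairs, with the unmodified magnitude $\rho G\sin\theta$. As checks, Eq. (5) with $F_k=1$ reproduces the leading terms of Eq. (35) of Ref. [4]. Equations (4) and (5) with $a=2$ and $\Delta=0$ reproduce Eq. (18) of Ref. [5].

Every heavy state contributes with the same sign. Hence

$$
\xi F\le\Delta\le\xi,\qquad \xi=\frac{s}{m_Z^2}V^2,\qquad F=\Big[1+\frac{s(1-c)}{2m_N^2}\Big]^{-1}\ge\frac12 .\tag{6}
$$

Neither the decays of $N_k$ nor their mixing with other flavors enters.

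*Decay.* Let $(\vartheta_i,\varphi_i)$ be the direction of the fermion, as opposed to the antifermion, in the rest frame of boson $i$. We use the same axes for both bosons and set $x_i=\cos\vartheta_i$, $s_i=\sin\vartheta_i$ and $\Phi=\varphi_1+\varphi_2$. The left-handed decay current is proportional to

$$
\frac{\hat\vartheta+i\hat\varphi}{\sqrt2}=-\frac{\sin\vartheta}{\sqrt2}\,\hat z+\frac{1+x}{2}e^{-i\varphi}e_+-\frac{1-x}{2}e^{i\varphi}e_- .
$$

The longitudinal polarization vectors of $W^\mp$ are $\pm\hat z$ in their rest frames. Inserting the two currents into Eqs. (4) and (5) therefore gives $-G\sin\theta\,\mathcal A$, with

$$
\mathcal A=\frac{1-\Delta}{2}s_1s_2+\frac{ar}{4}(1+x_1)(1+x_2)e^{-i\Phi}-\frac a4(1-x_1)(1-x_2)e^{i\Phi}.\tag{7}
$$

This is symmetric in the two bosons, so we can let boson 2 be a hadronically decaying one. We do not distinguish quark from antiquark, which means averaging over $(x_2,\Phi)\to(-x_2,\Phi+\pi)$. Before branching fractions and efficiencies, the event density is

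$$
dN=n_0\,d\omega\;p\;dx_1dx_2\frac{d\Phi}{2\pi},\qquad d\omega=\tfrac34(1-c^2)\,dc,
$$

where $p$ is the average of $\frac94|\mathcal A|^2+\frac9{16}\rho^2s_1^2s_2^2$:

$$
\begin{aligned}
p={}&\tfrac9{16}\big[(1-\Delta)^2+\rho^2\big]s_1^2s_2^2+\tfrac9{64}a^2\big[r^2(1+x_1)^2+(1-x_1)^2\big](1+x_2^2)\\
&+\tfrac9{16}a(1-\Delta)\,s_1s_2x_2\big[1+r+(r-1)x_1\big]\cos\Phi-\tfrac9{32}a^2r\,s_1^2s_2^2\cos2\Phi .
\end{aligned}\tag{8}
$$

Here $n_0$ is the integrated luminosity times $\sigma_0=G^2/(96\pi s)$. It equals 2430 at 10 TeV and 2700 at 3 TeV. After integration over the decay angles, the longitudinal and transverse parts of $p$ in the SM are

$$
R_0=1+\rho^2,\qquad R_T=a^2(1+r^2).
$$

## Analysis procedure

We select back-to-back boson candidates with $|c|<0.9$, at least one of which is a $W$ jet of energy close to $\sqrt s/2$. The energy sharing between the decay products measures $x_i$, and their orientation around the $W$ axis measures $\varphi_i$.

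For a set of functions $u_m$ of the decay angles, define at fixed $c$ and at $\Delta=0$

$$
d_m=-\int u_m\,\partial_\Delta p,\qquad C_{mn}=\int u_mu_n\,p,\qquad j=\tfrac14\,d^TC^{-1}d .\tag{9}
$$

Each event receives the weight $w=F\,d^TC^{-1}u$, and our statistic is the sum of the weights. We use three disjoint event classes. All their moments follow from $\int_{-1}^1(1-x^2)^n dx=\frac43,\frac{16}{15},\frac{32}{35},\frac{256}{315}$ for $n=1,\dots,4$.

*Class $\ell$: $qq\ell\nu$ with $\ell=e,\mu$, branching fraction $B_\ell=0.287$.* The lepton charge fixes the sign of $c$. We take

$$
(u_0,u_1,u_2)=\big(s_1^2s_2^2,\;\;x_1s_1^2s_2^2,\;\;s_1s_2x_2\cos\Phi\big).
$$

The first function favors longitudinal pairs. The second uses the decay asymmetry of transverse pairs to reduce the variance, and the third picks out the interference. Equation (8) gives $d=\big(\frac{32}{25},\,0,\,\frac{a(1+r)}{10}\big)$ and

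$$
C=\frac1{1225}\begin{pmatrix}
576R_0+256R_T&64a^2(r^2-1)&56a(1+r)\\
64a^2(r^2-1)&64R_0+\frac{128}3R_T&8a(r-1)\\
56a(1+r)&8a(r-1)&56R_0+\frac{105}2R_T-14a^2r
\end{pmatrix}.\tag{10}
$$

*Class $\tau$: $qq\tau\nu$, $B_\tau=0.152$.* We use only the $\tau$ charge and the function $s_2^2$. Then $d=8/5$ and $C=(24R_0+16R_T)/35$, so

$$
j_\tau=\frac{14}{5(3R_0+2R_T)}.\tag{11}
$$

*Class $q$: $qqqq$, $B_q=0.454$.* We use $u_0$ alone. The charges are unknown, so $R_T$ is averaged over $c\to-c$. We also assume that $W$ and $Z$ jets cannot be separated. Transverse $Z$ pairs have the helicity-summed squared amplitude $4G^2[(1-\rho)^4+\rho^4](r+1/r)$. Adding them with their symmetry factor $1/2$ gives

$$
j_q=\frac{196}{25(9R_0+4R_q)},\qquad R_q=\frac{[2a^2(1+c^2)+\zeta](1+c^2)}{(1-c^2)^2}.\tag{12}
$$

Here $\zeta=4[(1-\rho)^4+\rho^4](0.699/0.674)^2=0.58$ includes the ratio of the hadronic branching fractions. In this class, $F$ is replaced by $\bar F=[F(c)+F(-c)]/2$, both in the weight and in the signal.

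*Expected limit.* With selection efficiencies $\kappa_i$, define

$$
\eta=\int_{-0.9}^{0.9}d\omega\,\big[F^2(B_\ell\kappa_\ell j_\ell+B_\tau\kappa_\tau j_\tau)+\bar F^2B_q\kappa_qj_q\big].\tag{13}
$$

For Poisson-distributed events, the SM variance of the statistic is $\int w^2dN=4n_0\eta$.

A signal lowers the moments of $u_0$ and $s_2^2$ by $d\,(\Delta-\Delta^2/2)$, leaves that of $u_1$ unchanged, and lowers that of $u_2$ by $d_2\Delta$. The coefficient of $u_2$ in $w$ is positive. Indeed, it has the sign of

$$
d_2\Big(C_{00}-\frac{C_{01}^2}{C_{11}}\Big)-d_0\Big(C_{02}-\frac{C_{01}C_{12}}{C_{11}}\Big).
$$

The first bracket is at least $(576R_0+160R_T)/1225>0.7$, while $C_{01}C_{12}\ge0$ and $d_0C_{02}<0.59\,d_2$.

By Eq. (6), for $\xi\le1$ the mean of the statistic therefore drops by at least $4n_0\eta\,\xi(1-\xi/2)$. We use the Gaussian criterion of Ref. [4], $\chi^2=3.84$ with the SM statistical variance. Since $\chi^2\ge n_0\eta(2\xi-\xi^2)^2$, the expected limit is at least as strong as

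$$
\boxed{\;V^2<\frac{m_Z^2}{s}\left[1-\sqrt{1-\frac{1.96}{\sqrt{n_0\eta}}}\;\right].}\tag{14}
$$

Rate measurements have a blind spot at $\Delta=2$, where $(1-\Delta)^2$ returns to its SM value. The function $u_2$ removes it, because its moment is linear in $\Delta$. Equation (10) gives $d_2^2/C_{22}>0.15$ for all $r$, and $\Delta\ge\xi/2$. The weight $d_2u_2/C_{22}$ alone thus yields $\chi^2>0.036\,n_0B_\ell\kappa_\ell\,\xi^2$. This exceeds $17\xi^2$ for $\kappa_\ell\ge0.7$, which excludes all $\xi\ge1$.

*Electroweak radiation.* At 10 TeV, the parameter $\lambda=(g^2/16\pi^2)\ln^2(s/m_W^2)=0.251$ is not small. We use two results that hold at double-logarithmic accuracy [7,11]:

1. If massive-boson and hard-photon emission is vetoed, a squared amplitude is multiplied by $\exp\{-\lambda\sum_n[I_n(I_n+1)+Y_n^2\tan^2\theta_W]\}$. The sum runs over the external legs, with isospins $I_n$ and hypercharges $Y_n$.
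2. If soft and collinear emission is summed over, the isotriplet part of the density matrix of each leg is multiplied by $e^{-\lambda}$. A doublet leg thus changes its isospin component with probability $P=(1-e^{-\lambda})/2$.

By the first rule, the left-handed longitudinal, transverse and right-handed $WW$ rates are multiplied by 0.438, 0.242 and 0.573. The formulas above then hold with $a^2\to1.337$, $R_0\to1.260$ and an overall factor 0.438 in $\eta$. Applied to the $W^3$ and $B$ components of the $Z$, the rule multiplies the $ZZ$ rate by 0.36, so keeping $\zeta=0.58$ is conservative. The blind-spot test still gives $\chi^2>6\xi^2$.

The second rule gives an additional sample of hard $Wh$ pairs. In units of $G\sin\theta$, a lepton doublet pair $(i,j)$ annihilates into a Higgs doublet pair $(k,l)$ with amplitude

$$
X\delta_{ik}\delta_{jl}+Y\delta_{ij}\delta_{kl},\qquad X=a-\Delta,\qquad Y=1-a .
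$$

The SM terms follow from the $SU(2)$ Fierz identity, and $t$-channel singlet exchange contributes only to $X$. As a check, $\sigma_0(Y^2+\rho^2)=123$ ab agrees with the $Zh$ cross section of 122 ab in Ref. [6].

The squared amplitude is $X^2\delta_{ik}\delta_{jl}+Y^2\delta_{ij}\delta_{kl}+2XY\delta_{ijkl}$. For $\mu^+\mu^-$ beams and a given charged final pair, the three structures receive the probabilities $2Q$, $2Q$ and $Q$, where

$$
Q=P(1-P)[1-2P(1-P)]=\tfrac18(1-e^{-4\lambda}).
$$

For right-handed muons, exactly one final leg must flip. There are two charges, and the neutral scalar is $h$ half of the time. The $Wh$ yield per $n_0\,d\omega$ is therefore

$$
R_{Wh}=\frac{1-e^{-4\lambda}}4(X^2+XY+Y^2)+\frac{1-e^{-2\lambda}}2\rho^2=0.334-0.405\,\Delta+0.159\,\Delta^2.\tag{15}
$$

The deficit is at least $0.405(\Delta-\Delta^2/2)$, so Eq. (14) continues to hold. Counting these events adds $F^2\kappa_{Wh}j_{Wh}$ to the integrand of Eq. (13), with $j_{Wh}=0.405^2/(4\times0.334)=0.123$.

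## Results

We consider three scenarios:

- **A:** leading order with $\kappa_i=1$, the idealization also made in Ref. [4].
- **B:** leading order with assumed efficiencies of 0.7 per $W$ jet and 0.5 per $\tau$, so that $(\kappa_\ell,\kappa_\tau,\kappa_q)=(0.7,0.35,0.49)$.
- **C:** as B, with double logarithms and the $Wh$ sample. We take $\kappa_{Wh}=0.26$, including branching fractions, from Ref. [6].

Table 1 lists the integrands. We evaluate Eq. (13) by Simpson's rule on these nodes, using the weights in the first row.

**Table 1.** The functions $j$ at leading order (LO) and with double logarithms at 10 TeV (DL).

| $c$ | −0.9 | −0.6 | −0.3 | 0 | 0.3 | 0.6 | 0.9 | $\int d\omega$ |
|---|---|---|---|---|---|---|---|---|
| weight | 0.01425 | 0.192 | 0.1365 | 0.300 | 0.1365 | 0.192 | 0.01425 | 0.9855 |
| $j_\ell$, LO | 0.435 | 0.420 | 0.373 | 0.303 | 0.225 | 0.137 | 0.068 | 0.287 |
| $j_\tau$, LO | 0.332 | 0.321 | 0.285 | 0.211 | 0.112 | 0.033 | 0.002 | 0.190 |
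| $j_q$, LO | 0.004 | 0.074 | 0.189 | 0.242 | 0.189 | 0.074 | 0.004 | 0.153 |
| $j_\ell$, DL | 0.498 | 0.487 | 0.449 | 0.378 | 0.282 | 0.167 | 0.071 | 0.347 |
| $j_\tau$, DL | 0.433 | 0.423 | 0.387 | 0.307 | 0.179 | 0.057 | 0.003 | 0.268 |
| $j_q$, DL | 0.007 | 0.117 | 0.264 | 0.322 | 0.264 | 0.117 | 0.007 | 0.214 |

**Table 2.** Expected 95% CL limits on $V^2$ at 10 TeV, in units of $10^{-6}$, with $\eta$ in parentheses.

| $m_N$ [TeV] | 10 | 11 | 15 | 30 | $\infty$ |
|---|---|---|---|---|---|
| A | 6.1 (0.078) | 5.8 (0.088) | 5.0 (0.118) | 4.2 (0.162) | **4.0** (0.180) |
| B | 8.3 (0.044) | 7.8 (0.049) | 6.7 (0.066) | 5.7 (0.090) | 5.4 (0.102) |
| C | 8.7 (0.040) | 8.2 (0.045) | 7.1 (0.059) | 6.1 (0.079) | **5.7** (0.089) |
| best possible off-shell search, Eq. (16) | – | 9.8 | 13.4 | 15.5 | 16.1 |
| total $WW$ rate [4] | – | – | – | – | 31 |

At large mass, scenario A improves on Ref. [4] by a factor of 7.8, and scenario C by a factor of 5.4. At 3 TeV, the large-mass limits are $4.2\times10^{-5}$ (A) and $5.6\times10^{-5}$ (B), compared with $2.2\times10^{-4}$ in Ref. [4].

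For a single state with Yukawa coupling $y=\sqrt2\,|V_{\mu N}|m_N/v$ equal to one, the 10 TeV collider reaches $m_N\simeq87$ TeV (A) or 72 TeV (C). Present precision fits give $V^2\lesssim2\times10^{-4}$, as summarized in Ref. [4]. The FCC-ee projection of Ref. [12] is $9\times10^{-6}$ on the sum of the squared electron and muon mixings. Our limit involves the muon flavor alone, so the two measurements are complementary.

*Comparison with off-shell single production.* The off-shell curves of Ref. [1] rescale a reference cross section in proportion to $V^2$, which its authors note is not exact. We therefore compare with the best limit that their signal process permits.

That process is $\mu W_L\to N^*\to\ell W_L$. For equal couplings and a left-handed muon, it has $|\mathcal M|^2=y^4\hat s(-\hat u)/(m_N^2-\hat s)^2$. This gives $\hat\sigma=y^4\hat s/[32\pi(m_N^2-\hat s)^2]$ per lepton flavor. We convolve it with the $W_L$ flux $(g^2/16\pi^2)(1-x)/x$ [13], where $\hat s=xs$. The spin average cancels against the sum over the two beams. For three flavors and hadronic $W$ decays, the yield is

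$$
N_{qq\ell\nu}=3\times0.674\times\frac{12g^2}{16\pi^2}\,n_0\xi^2K=159\,\xi^2K,\tag{16}
$$

$$
K=\int_0^1\frac{z^2(1-x)}{(z-x)^2}dx=z^2\ln\frac z{z-1}-z,\qquad z=\frac{m_N^2}{s}.
$$

Excluding an additive signal at 95% CL takes at least three expected events, even with full efficiency and no background. This gives the fourth row of Table 2. All three of our scenarios lie below it at every tabulated mass from 11 TeV upward. For pure muon mixing, that row rises by a further factor $\sqrt3$, while our limits do not change.

*Comparison with production-angle analyses.* For any weight that depends only on $c$, the Cauchy–Schwarz inequality gives

$$
\eta\le\int_{-1}^1d\omega\,\frac{F^2}{R_0+R_T}.\tag{17}
$$

This covers total rates, angular cuts, and fits to the distribution studied in Ref. [5]. The right-hand side is 0.154 for $m_N\to\infty$ and 0.069 at 11 TeV. Scenario A exceeds both values, although Eq. (17) grants every $W$ pair, known charges and no $ZZ$ background.

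On the sample we actually use, the large-mass bound is $0.439\times0.152+0.454\times0.092\simeq0.108$. The two integrals here are those of $1/(R_0+R_T)$ and $1/(R_0+R_q)$. The decay angles are thus worth a factor of 1.7 in luminosity, and the rest of the gain over Ref. [4] comes from the production angle.

*Room for further improvement.* Let $|\mathcal M\rangle$ be the vector of $WW$ helicity amplitudes for left-handed muons, in units of $G\sin\theta$. For one heavy state, $\partial_\xi|\mathcal M\rangle=-F|00\rangle$. Any combination of decays, detector and binning is described by positive operators $E_b(c)$ with $\sum_bE_b\le1$. Bin $b$ then contains $N_b=n_0\int d\omega\,\langle\mathcal M|E_b|\mathcal M\rangle$ events, plus a non-negative term independent of $\xi$. As in the quantum Cramér–Rao bound [14], the Cauchy–Schwarz inequality gives

$$
\sum_b\frac{(\partial_\xi N_b)^2}{N_b}\le4n_0\sum_b\int d\omega\,F^2\langle00|E_b|00\rangle\le4n_0 .\tag{18}
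$$

Hence $\eta\le1$ for every analysis of the leading-order $W$ pairs, which corresponds to $V^2=1.7\times10^{-6}$ at 10 TeV. Scenario A is within a factor of 2.4 of this bound.

*Uncertainties.* The result does not rely on knowing the overall normalization. Let $N$ be the total yield, $D=-\partial_\xi N$ and $I=4n_0\eta$. Subtracting the SM mean weight $k$ from every event gives a statistic whose SM mean vanishes for any normalization. Its slope is $I-kD$ and its variance is $I-k^2N$. The identity

$$
(I-kD)^2-(I-k^2N)(I-D^2/N)=I(D-kN)^2/N\ge0
$$

shows that the information lost is at most $D^2/N$. In scenario A at large mass, $\int d\omega\,(R_0+R_T)=22.5$, so $\eta$ falls by at most $0.893\times0.9855^2/22.5=0.039$. The limit becomes about $4.5\times10^{-6}$.

The ratio of longitudinal to transverse amplitudes must still be predicted. A relative error in it shifts $\xi$ by a similar amount, to be compared with a statistical error of 0.024. An actual measurement will therefore need predictions beyond double logarithms, and scenario C only estimates the effect of radiation on the statistical reach. We have not modeled angular smearing, non-resonant diagrams, or reducible backgrounds other than $ZZ$. Nor have we reinterpreted the differential and radiative contact-operator fits of Refs. [6,7]. We expect that they would give limits of the same order for $m_N\gg\sqrt s$, but they do not apply for $m_N\sim\sqrt s$.

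## Conclusions

A weighted count of $W$ pairs lets a 10 TeV muon collider probe squared muon mixings of $(4\text{–}9)\times10^{-6}$ for heavy neutrinos of any mass above its energy, as long as their Yukawa couplings remain perturbative. The limit is independent of the number of heavy states, their decays, and their Dirac or Majorana nature. It is five to eight times stronger than the total-rate projection, and stronger than a background-free search for off-shell single production. Below the collision energy, the resonance searches of Refs. [1–3] remain the most sensitive, and we do not improve on them. The next step is to test the weights of Eqs. (9)–(12) in a detector simulation with higher-order electroweak corrections.
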